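\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,mathrsfs,framed,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\htt}{\mathrm{ht}}
\newcommand{\NO}[1]{{:}\,#1\,{:}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum KdV hierarchy and polynomial interpolation}
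\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Ittersum and Ruzza expressed the eigenvalues of the quantum Korteweg--de Vries hierarchy, to first order in the dispersion parameter, through shifted symmetric functions. We give a short proof of their formula. The change of an eigenvalue under the addition of one fermion is a value of a polynomial that interpolates off-diagonal matrix elements, and the Buryak--Rossi recursion reduces this value to one integration by parts. Neither an expansion of the Hamiltonians in fermions nor quasimodular forms are needed. The same polynomial also yields the first order correction to the eigenvectors.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The quantum KdV Hamiltonians}

Buryak and Rossi~\cite{BR} quantized the Korteweg--de Vries (KdV) hierarchy by means of intersection theory on the double ramification cycle. We use the normalization of~\cite{IR2}, with $\hbar=1$. Let $\omega_a$ ($a\in\Z$) satisfy $[\omega_a,\omega_b]=-a\,\delta_{a,-b}$, and let the normal ordering $\NO{\cdots}$ place the $\omega_a$ with $a<0$ on the right. The Hamiltonian densities are $g_{-1}(\epsilon;z)=\sum_a\omega_az^a$ and, for $k\geq0$,
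\be\label{eq:gk}
g_k(\epsilon;z)=\sum_{\substack{g,n\geq0\\2g-1+n>0}}\ \sum_{a_1,\dots,a_n\in\Z}\frac{z^{\sum a_i}}{n!}\,\NO{\omega_{a_1}\cdots\omega_{a_n}}\int_{\mathrm{DR}_g(-\sum a_i,a_1,\dots,a_n)}\psi_1^k\sum_{j=0}^g\epsilon^j\lambda_j\,.
\ee
The coefficients $G_k(\epsilon)$ of $z^0$ in these series commute with each other and are called the \emph{quantum KdV Hamiltonians}. We expand
\be
g_k(\epsilon;z)=\sum_{j\geq0}\Bigl(\frac\epsilon{24}\Bigr)^jg_k^{[j]}(z),\qquad
G_k(\epsilon)=\sum_{j\geq0}\Bigl(\frac\epsilon{24}\Bigr)^jG_k^{[j]}.
\ee

\subsection{The spectral problem}

For $c\in\Q$, let $\rho_c$ be the action on $\mathsf B=\Q[p_1,p_2,\dots]$ given by
\be
\rho_c(\omega_m)=p_m,\qquad\rho_c(\omega_0)=c,\qquad\rho_c(\omega_{-m})=m\frac{\partial}{\partial p_m}\qquad(m\geq1).
\ee
We equip $\mathsf B$ with the scalar product in which the Schur functions $s_\lambda$ are orthonormal. To a partition $\lambda$ we attach the set $S_\lambda=\{\lambda_i-i+\frac12\mid i\geq1\}$. The shifted symmetric functions $Q_k$ are defined by the Laurent expansion at $y=0$
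\be\label{eq:Qk}
\sum_{s\in S_\lambda}\e^{sy}=\sum_{k\geq0}Q_k(\lambda)\,y^{k-1},
\ee
the sum on the left being convergent for $y>0$. Thus $Q_0=1$, $Q_1=0$ and $Q_2(\lambda)=|\lambda|-\frac1{24}$. The numbers $\beta_k=Q_k(\emptyset)$ are the Taylor coefficients of $y/\varsigma(y)$, where
\be
\varsigma(y)=\e^{y/2}-\e^{-y/2}.
\ee

Building on work of Rossi~\cite{Rossi}, Dubrovin~\cite{Dubrovin} proved that $s_\lambda$ is an eigenvector of $\rho_c(G_k^{[0]})$ with eigenvalue $E_k^{[0]}(\lambda;c)=\sum_{\ell=0}^{k+2}\frac{c^\ell}{\ell!}Q_{k+2-\ell}(\lambda)$. Ruzza and Yang~\cite{RY} showed that these eigenvectors deform. That is, for each $\lambda$ there is a unique series $r_\lambda=s_\lambda+\sum_{m\geq1}\epsilon^mr_\lambda^{[m]}$, with $r^{[m]}_\lambda$ homogeneous of weight $|\lambda|$ and orthogonal to $s_\lambda$, such that
\be\label{eq:spectrum}
\rho_c\bigl(G_k(\epsilon)\bigr)\,r_\lambda=\Bigl(\sum_{m\geq0}\epsilon^mE_k^{[m]}(\lambda;c)\Bigr)\,r_\lambda\qquad(k\geq0).
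\ee

\subsection{Results}

Our purpose is a short proof of the main theorem of van Ittersum and Ruzza~\cite[Theorem~1.6 and the results following it]{IR2}, namely the following formula.

\begin{framed}
\begin{theorem}\label{thm:1}
For every partition $\lambda$, every $c\in\Q$ and every $k\geq0$,
\be
E_k^{[1]}(\lambda;c)=\frac1{24}\sum_{\ell=0}^k\frac{c^\ell}{\ell!}\Bigl(2\,Q_2(\lambda)\,Q_{k+1-\ell}(\lambda)+(k-\ell)(k-\ell+3)\,Q_{k+3-\ell}(\lambda)\Bigr).
\ee
\end{theorem}
\end{framed}

As they observed, the empty partition gives a family of Hodge integrals.

\begin{framed}
\begin{corollary}\label{cor:Hodge}
For $g\geq2$,
\be
\int_{\overline{\mathcal M}_{g,1}}\lambda_1\lambda_g\psi_1^{2g-3}=\frac{(-1)^g}{24}\Bigl(2g(2g-3)\beta_{2g}-\frac{\beta_{2g-2}}{12}\Bigr).
\ee
\end{corollary}
\end{framed}

The method also recovers their formula for the eigenvectors. Let $d(\lambda,\mu)=|S_\lambda\setminus S_\mu|=|S_\mu\setminus S_\lambda|$ be the Hamming distance. When $|\lambda|=|\mu|$ and $d(\lambda,\mu)=2$, there are exactly two pairs $(\gamma_i,\gamma_i')$ of border strips with $\lambda\setminus\gamma_i=\mu\setminus\gamma_i'$ (see Section~\ref{sec:vectors}). We number them so that $|\gamma_1|<|\gamma_2|$. Put $w_{\lambda,\mu}=1$ if $\lambda$ is lexicographically larger than $\mu$, and $w_{\lambda,\mu}=-1$ if it is smaller.

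\begin{framed}
\begin{theorem}\label{thm:2}
For every partition $\lambda$,
\be\label{eq:vectors}
r_\lambda^{[1]}=\frac1{12}\sum_{\substack{|\mu|=|\lambda|\\ d(\lambda,\mu)=2}}w_{\lambda,\mu}\,(-1)^{\htt(\gamma_1)+\htt(\gamma_1')}\biggl(\frac{|\gamma_1|}{|\gamma_2|}-\frac{|\gamma_2|}{|\gamma_1|}\biggr)s_\mu,
\ee
where $|\gamma|$ is the size and $\htt(\gamma)$ the height of a border strip $\gamma$.
\end{theorem}
\end{framed}

\subsection{Comments on the method and on earlier work}

The proof in~\cite{IR2} determines the whole density $g_k^{[1]}(z)$ as a quartic expression in fermions. It requires the commutators of quartic and quadratic operators, the solution of recursions for polynomials in four and in two variables, and a bosonization of the answer. A remaining constant is then fixed by the quasimodularity theorems of~\cite{BO} and~\cite{IR1}.

We keep the starting point of~\cite{IR2}, which is to read the Buryak--Rossi recursion in the fermionic Fock space, but we never determine the density. The eigenvalue is a diagonal matrix element of $g_k^{[1]}$, and on the diagonal the recursion says $0=0$. We therefore take a state $S$ and consider the matrix element between $S\cup\{a\}$ and $S\cup\{b\}$. For $b>a$ it is a polynomial in $b$, and the value of this polynomial at $b=a$ is the \emph{difference} of the eigenvalues at $S\cup\{a\}$ and at $S$. Dividing the recursion by $a-b$ gives this difference. The remaining constant vanishes by the string equation.

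Two of the ideas come from elsewhere. The polynomiality (Lemma~\ref{lem:poly}) is a form of Dong's lemma on local fields~\cite{Kac}, and we include a direct proof. Obtaining mean values from an off-diagonal continuity equation, through a diagonal limit corrected by disconnected terms, is a technique from Bethe ansatz models, see Borsi, Pozsgay and Pristy\'ak~\cite{BPP} and Pozsgay and Tak\'acs~\cite{PT}. No result of these two papers, or of~\cite{IR1,IR2}, is used below. We do not address the conjecture of~\cite{IR2} on higher orders in $\epsilon$.

\subsection*{Outline of the rest of the paper}

Sections~\ref{sec:DR} and~\ref{sec:BF} state the known facts that we need, on the densities and on fermions respectively. Section~\ref{sec:values} contains the proofs of Theorem~\ref{thm:1} and Corollary~\ref{cor:Hodge}, and Section~\ref{sec:vectors} that of Theorem~\ref{thm:2}.

\section{The Hamiltonian densities}\label{sec:DR}

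\subsection{Results of Buryak and Rossi}

We use four facts from~\cite{BR}. Our $\epsilon,z,\omega_a$ are $-\varepsilon^2,\e^{-\mathrm ix},p_{-a}$ there, and $\mathrm i\hbar$ is set to $1$.

\begin{enumerate}[(a)]\itemsep3pt
\item \emph{Polynomiality}~\cite[Appendix~B]{BR}. Each $g_k^{[j]}(z)$ is a finite linear combination of monomials $\NO{u_{r_1}(z)\cdots u_{r_n}(z)}$ with $n\geq0$, where $u_r(z)=\sum_{m\in\Z}m^r\omega_mz^m$ for $r\geq0$.

\item \emph{Recursion}~\cite[Theorem~3.5 and Section~4.1.1]{BR}. For $k\geq-1$,
\[
(k+2+\epsilon\partial_\epsilon)\,z\partial_z\,g_{k+1}(\epsilon;z)=[G_1(\epsilon),g_k(\epsilon;z)].
\]
(The factor on the left is the operator $D-1$ of~\cite{BR}, rewritten by the dimension constraint in Eq.~\eqref{eq:gk}.) Moreover, $G_1^{[1]}$ differs by a constant from $H=2\sum_{m\geq1}m^2\omega_m\omega_{-m}$. Hence the terms linear in $\epsilon$ give
\be\label{eq:rec}
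(k+3)\,z\partial_z\,g_{k+1}^{[1]}(z)=[G_1^{[0]},g_k^{[1]}(z)]+[H,g_k^{[0]}(z)],\qquad g_{-1}^{[1]}=0.
\ee

\item \emph{String equation}~\cite[Lemma~3.7]{BR}. For $k\geq-1$ we have $\partial g_{k+1}/\partial\omega_0=g_k$.

\item \emph{Dispersionless limit}~\cite[Section~4.1.2]{BR}, see also~\cite{BSSZ}. Reading $\varsigma(my)/m$ as $y$ when $m=0$,
\be\label{eq:g0}
\frac1y+\sum_{k\geq-1}y^{k+1}g_k^{[0]}(z)=\frac1{\varsigma(y)}\,\NO{\exp\Bigl(\sum_{m\in\Z}\frac{\varsigma(my)}m\,\omega_mz^m\Bigr)}\,.
\ee
\end{enumerate}

\subsection{First order perturbation}

Pairing the coefficient of $\epsilon$ in Eq.~\eqref{eq:spectrum} with $s_\mu$ gives
\be\label{eq:pert}
\tfrac1{24}\bigl\langle s_\mu,\rho_c(G_k^{[1]})s_\lambda\bigr\rangle=\delta_{\lambda,\mu}\,E_k^{[1]}(\lambda;c)+\bigl(E_k^{[0]}(\lambda;c)-E_k^{[0]}(\mu;c)\bigr)\langle s_\mu,r_\lambda^{[1]}\rangle.
\ee
By (c) and Taylor's formula, $\rho_c(G_k)=\frac{c^{k+2}}{(k+2)!}+\sum_{\ell=0}^k\frac{c^\ell}{\ell!}\rho_0(G_{k-\ell})$. Therefore $r_\lambda$ does not depend on $c$, and
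\be\label{eq:c}
\sum_{k\geq0}E_k^{[1]}(\lambda;c)\,y^{k+2}=\e^{cy}\sum_{k\geq0}E_k^{[1]}(\lambda;0)\,y^{k+2}.
\ee

\section{Partitions and free fermions}\label{sec:BF}

\subsection{The Fock space}

The material of this subsection is standard~\cite{MJD,OP}. Let $\F=\Z+\frac12$. Let $\cS$ be the collection of subsets of $\F$ which are bounded above and contain all sufficiently negative half-integers. We call the elements of $S\in\cS$ particles. Every $S\in\cS$ equals $S_\lambda+c$ for a unique partition $\lambda$ and a unique integer $c$, its charge. Extending Eq.~\eqref{eq:Qk}, put
\be\label{eq:W}
W_S(y)=\sum_{s\in S}\e^{sy}=\sum_{k\geq0}Q_k(S)\,y^{k-1},
\ee
so that $Q_0(S)=1$ and $Q_1(S)=c$. We abbreviate $S\cup\{a\}$ to $S\cup a$.

The Fock space $\mathsf F$ has the orthonormal basis $v_S=\underline{s_1}\wedge\underline{s_2}\wedge\cdots$, where $S=\{s_1>s_2>\cdots\}\in\cS$. Let $\psi_a=\underline a\wedge{}$ for $a\in\F$, with adjoint $\psi_a^*$. Set $\alpha_m=\sum_{a\in\F}\psi_{a+m}\psi_a^*$ for $m\neq0$, and $\alpha_0v_S=Q_1(S)v_S$. Then
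\be\label{eq:alpha}
\alpha_m^*=\alpha_{-m},\qquad[\alpha_m,\psi_b]=\psi_{b+m}\qquad(m\in\Z,\ b\in\F).
\ee
The boson-fermion correspondence consists of two statements. First, for each $c\in\Z$, the map $v_{S_\lambda+c}\mapsto s_\lambda$ intertwines $\alpha_m$ with $\rho_c(\omega_m)$. We thus let $\omega_m$ act on $\mathsf F$ as $\alpha_m$. Second, the right-hand side of Eq.~\eqref{eq:g0} at $z=1$ acts as
\be\label{eq:E}
\cE=W+\sum_{a\neq b}\e^{(a+b)y/2}\,\psi_a\psi_b^*,\qquad\text{where}\quad Wv_S=W_S(y)\,v_S.
\ee
In particular, $\cE$ is symmetric and moves at most one particle.

Expressions such as $\cE$ and $g_k^{[j]}(1)$ are understood as infinite matrices indexed by $\cS$. They can be multiplied on either side by $\psi_a$, $\alpha_m$ and $G_k^{[j]}$, whose matrices have finitely many nonzero entries in each row and column.

\subsection{The recursion for matrix elements}

We collect the first order densities in the series
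\be
\cG=\sum_{k\geq0}y^{k+2}g_k^{[1]}(1),\qquad\cG_{T,U}=\langle v_T,\cG v_U\rangle\in y^2\,\Q[\![y]\!].
\ee
Since $\alpha_m$ raises $Q_2$ by $m$, the $(T,U)$ entry of $g_k^{[j]}(z)$ is a multiple of $z^{Q_2(T)-Q_2(U)}$. So $G_k^{[j]}$ is the part of $g_k^{[j]}(1)$ that preserves $Q_2$. By Eq.~\eqref{eq:E} we get $G_k^{[0]}v_S=Q_{k+2}(S)v_S$, which is Dubrovin's theorem. By Eq.~\eqref{eq:pert} we get
\be\label{eq:diag}
\cG_{S,S}=24\sum_{k\geq0}E_k^{[1]}(\lambda;c)\,y^{k+2}\qquad(S=S_\lambda+c).
\ee

Multiplying Eq.~\eqref{eq:rec} by $y^{k+2}$ and summing over $k\geq-1$ turns the recursion into
\be\label{eq:ODE}
\Bigl(\bigl(Q_2(T)-Q_2(U)\bigr)\partial_y-\bigl(Q_3(T)-Q_3(U)\bigr)\Bigr)\cG_{T,U}=y\,\langle v_T,[H,\cE]\,v_U\rangle.
\ee
Finally, Eq.~\eqref{eq:g0} shows that $[\alpha_m,\cE]=-\varsigma(my)\,\cE$ for all $m$. By the Leibniz rule,
\be\label{eq:K}
[H,\cE]=\cK-\cK^*,\qquad\text{where}\quad\cK=2\sum_{m\geq1}m^2\varsigma(my)\,\alpha_m\cE.
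\ee

\section{The eigenvalues to first order}\label{sec:values}

\subsection{Polynomiality of matrix elements}

\begin{lemma}\label{lem:poly}
For $v,w\in\mathsf F$, each coefficient of the power series $\langle w,[\cG,\psi_b]v\rangle$ in $y$ is a polynomial function of $b\in\F$.
\end{lemma}

\begin{proof}
By (a), it suffices to prove that $\langle w,[X,\psi_b]v\rangle$ is a polynomial in $b$ for all $v,w$, when $X=\NO{u_{r_1}(1)\cdots u_{r_n}(1)}$. This is clear for $n=0$. Assume it for $X$, and let
\[
Y=\NO{u_r(1)X}=\sum_{m\geq0}m^r\alpha_mX+\sum_{m<0}m^rX\alpha_m.
\]
By Eq.~\eqref{eq:alpha},
\[
[Y,\psi_b]=\sum_{m\geq0}m^r\alpha_m[X,\psi_b]+\sum_{m<0}m^r[X,\psi_b]\alpha_m+\sum_{t\geq b}(t-b)^r\psi_tX+\sum_{t<b}(t-b)^rX\psi_t.
\]
Take the matrix element between $w$ and $v$. Only finitely many $\alpha_{-m}$ with $m\geq0$ act nontrivially on $v$ or $w$, so the first two sums give polynomials in $b$. After expanding $(t-b)^r$, the last two sums give a combination, with coefficients polynomial in $b$, of the finite sums
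\[
\sigma_j(b)=\sum_{t\geq b}t^j\langle w,\psi_tXv\rangle+\sum_{t<b}t^j\langle w,X\psi_tv\rangle.
\]
These are polynomials, because $\sigma_j(b+1)-\sigma_j(b)=b^j\langle w,[X,\psi_b]v\rangle$ is one.
\end{proof}

\subsection{Adding one particle}

In the rest of this section, a prime denotes the derivative with respect to $y$.

\begin{proposition}\label{prop:add}
Let $S\in\cS$, let $a\in\F$ with $a>\max S$, and put $\phi(y)=y\,\e^{-ay}W_S(y)$. Then
\be\label{eq:add}
\cG_{S\cup a,S\cup a}-\cG_{S,S}=\e^{ay}\Bigl(y^2\phi''(0)-2\bigl(y\phi'(y)-\phi(y)\bigr)-2\Bigr).
\ee
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:poly}, $P(b)=\langle v_{S\cup a},[\cG,\psi_b]v_S\rangle$ defines an element of $\Q[b][\![y]\!]$. For $b>\max S$ we have $\psi_bv_S=v_{S\cup b}$ and $\psi_b^*v_{S\cup a}=\delta_{a,b}\,v_S$. Hence
\be\label{eq:P}
P(b)=\cG_{S\cup a,S\cup b}\quad(b>a),\qquad\qquad P(a)=\cG_{S\cup a,S\cup a}-\cG_{S,S}.
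\ee

We compute the right-hand side of Eq.~\eqref{eq:ODE} for these states. Let $a,b>\max S$ be distinct, in either order. By Eq.~\eqref{eq:alpha}, for $m\geq1$,
\[
\langle v_{S\cup a},\alpha_m\cE v_{S\cup b}\rangle=\langle\psi_{a-m}v_S,\cE\psi_bv_S\rangle+\langle\psi_a\alpha_{-m}v_S,\cE\psi_bv_S\rangle.
\]
The second term vanishes. Indeed, $\psi_a\alpha_{-m}v_S$ involves only sets $T\neq S\cup a$ with $a\in T$ and $b\notin T$, and no such set is obtained from $S\cup b$ by moving one particle. In the first term put $t=a-m$. This term is zero if $t\in S$, and otherwise equals $\e^{(t+b)y/2}+\delta_{t,b}W_S$ by Eq.~\eqref{eq:E}. Summing over $m$, we find
\be\label{eq:Kab}
\langle v_{S\cup a},\cK v_{S\cup b}\rangle=\e^{(a+b)y/2}\,\kappa(a)+2\,\delta_{a>b}\,(a-b)^2\varsigma\bigl((a-b)y\bigr)W_S,
\ee
where $\delta_{a>b}$ is $1$ if $a>b$ and $0$ otherwise, and
\[
\kappa(x)=2\sum_{t<x,\ t\notin S}(x-t)^2\bigl(1-\e^{(t-x)y}\bigr)\qquad(x\in\F,\ x>\max S).
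\]
For such $x$, a geometric series gives
\[
\sum_{t<x,\ t\notin S}\e^{(t-x)y}=\frac1{\e^y-1}-\e^{-xy}W_S(y)=:\eta(x,y)\in\Q[x][\![y]\!].
\]
So $\kappa(x)=2\eta''(x,0)-2\eta''(x,y)$ also lies in $\Q[x][\![y]\!]$. Since $\partial_x\eta(a,y)=\phi(y)$, we have $\partial_x\kappa(a)=2\phi''(0)-2\phi''(y)$.

Now insert Eqs.~\eqref{eq:K}, \eqref{eq:P} and~\eqref{eq:Kab} into Eq.~\eqref{eq:ODE}. For $b>a$ we obtain
\[
(a-b)\Bigl(\partial_y-\frac{a+b}2\Bigr)P(b)=y\,\e^{(a+b)y/2}\bigl(\kappa(a)-\kappa(b)\bigr)+2y\,(a-b)^2\varsigma\bigl((a-b)y\bigr)W_S.
\]
Both sides belong to $\Q[b][\![y]\!]$, so this is an identity in $b$. Dividing by $a-b$ and setting $b=a$ yields
\[
\bigl(\e^{-ay}P(a)\bigr)'=2y\bigl(\phi''(0)-\phi''(y)\bigr).
\]
As $P(a)$ vanishes at $y=0$ and $\phi(0)=1$, integration by parts gives Eq.~\eqref{eq:add}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

For $S\in\cS$, write $Q_k=Q_k(S)$ and define
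\be\label{eq:F}
F_S=y^2\bigl(W_S''-2Q_1W_S'+2Q_2W_S\bigr)-2W_S.
\ee
If $S=S_\lambda$, then $Q_1=0$ and Eq.~\eqref{eq:W} gives
\[
F_{S_\lambda}=\sum_{k\geq0}\bigl(2Q_2Q_{k+1}+k(k+3)Q_{k+3}\bigr)y^{k+2},
\]
the coefficients of $y^{-1}$, $y^0$ and $y^1$ being zero. In view of Eqs.~\eqref{eq:c} and~\eqref{eq:diag}, it suffices to prove that $\cG_{S,S}=F_S$.

Adding a particle $a>\max S$ replaces $W_S$, $Q_1$, $Q_2$ by $W_S+\e^{ay}$, $Q_1+1$, $Q_2+a$. Therefore
\[
F_{S\cup a}-F_S=\e^{ay}\bigl(y^2(a^2-2aQ_1+2Q_2)-2\bigr)-2y^2\bigl(W_S'-aW_S\bigr).
\]
This is the right-hand side of Eq.~\eqref{eq:add}, because
\[
\phi''(0)=a^2-2aQ_1+2Q_2,\qquad y\phi'-\phi=y^2\e^{-ay}(W_S'-aW_S).
\]
So $\cG_{S,S}-F_S$ is unchanged when a particle is added above all others. Any two sets in $\cS$ are built by such steps from $\{s\in\F\mid s<-N\}$, for $N$ large. Hence $\cG_{S,S}-F_S=\Delta(y)$ does not depend on $S$.

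The translation $S\mapsto S+1$ multiplies $\cG_{S,S}$ by $\e^y$, by Eqs.~\eqref{eq:c} and~\eqref{eq:diag}. It also multiplies $F_S$ by $\e^y$. Indeed,
\[
F_S=y^2\bigl((\partial_y-Q_1)^2+2Q_2-Q_1^2\bigr)W_S-2W_S,
\]
and the translation multiplies $W_S$ by $\e^y$, adds $1$ to $Q_1$, and fixes $2Q_2-Q_1^2$. Thus $\Delta=\e^y\Delta$, and so $\Delta=0$.\qed

\begin{remark}
The constant term of $G_1^{[1]}$ was never used, so it provides a check. The theorem predicts $2\beta_2^2+4\beta_4=\frac1{288}+\frac7{1440}=\frac1{120}$, which is the value found in~\cite[Section~4.1.1]{BR}.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:Hodge}}

We argue as in~\cite{IR2}. Since $r_\emptyset=1$, the number $E_k^{[1]}(\emptyset;0)$ is the coefficient of $\epsilon$ in the terms with $n=0$ of Eq.~\eqref{eq:gk}. For $k=2g-3$ only genus $g$ contributes, by dimension. Using $\mathrm{DR}_g(0)=(-1)^g\lambda_g$, see~\cite{JPPZ}, we get
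\[
E_{2g-3}^{[1]}(\emptyset;0)=(-1)^g\int_{\overline{\mathcal M}_{g,1}}\lambda_1\lambda_g\psi_1^{2g-3}.
\]
Theorem~\ref{thm:1} evaluates the left-hand side, with $Q_k(\emptyset)=\beta_k$ and $\beta_2=-\frac1{24}$.\qed

\section{The eigenvectors to first order}\label{sec:vectors}

\subsection{Vanishing of distant matrix elements}

The following consequence of Lemma~\ref{lem:poly} takes the place of the quartic expansion in~\cite{IR2}.

\begin{lemma}\label{lem:far}
If $T,U\in\cS$ have the same charge and $|U\setminus T|\geq3$, then $\cG_{T,U}=0$.
\end{lemma}

\begin{proof}
Choose $b_0\in U\setminus T$, let $S=U\setminus\{b_0\}$, and put $P(b)=\langle v_T,[\cG,\psi_b]v_S\rangle$. For $b\notin S\cup T$ we have $\psi_b^*v_T=0$, so $P(b)=\pm\cG_{T,S\cup b}$.

Let $b$ be large. Then $Q_2(T)\neq Q_2(S\cup b)$, and $S\cup b$ has at least three particles outside $T$. By Eq.~\eqref{eq:K}, $[H,\cE]$ moves at most two particles. Hence Eq.~\eqref{eq:ODE} is a homogeneous first order equation in $y$ for $P(b)$, with constant coefficients. Since $P(b)$ vanishes at $y=0$, it is zero. By Lemma~\ref{lem:poly}, $P$ vanishes identically, and in particular $\cG_{T,U}=\pm P(b_0)=0$.
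\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

Let $\mu\neq\lambda$ with $|\mu|=|\lambda|$. Moving a single particle changes the size of a partition, so $d(\lambda,\mu)\geq2$. We use Eq.~\eqref{eq:pert} with $c=0$, where $E_k^{[0]}=Q_{k+2}$.

Suppose that $d(\lambda,\mu)\geq3$. Since $W_{S_\lambda}\neq W_{S_\mu}$, there is $k\geq0$ with $Q_{k+2}(\lambda)\neq Q_{k+2}(\mu)$. Lemma~\ref{lem:far} then gives $\langle s_\mu,r_\lambda^{[1]}\rangle=0$.

Suppose that $d(\lambda,\mu)=2$. Here we follow the computation of~\cite{IR2}. For $k=1$, Eq.~\eqref{eq:pert} reads
\be\label{eq:k1}
\bigl(Q_3(\lambda)-Q_3(\mu)\bigr)\langle s_\mu,r_\lambda^{[1]}\rangle=\frac1{12}\sum_{m\geq1}m^2\langle\alpha_{-m}v_{S_\mu},\alpha_{-m}v_{S_\lambda}\rangle.
\ee
The right-hand side is symmetric in $\lambda$ and $\mu$, while $Q_3(\lambda)-Q_3(\mu)$ and the coefficient in Eq.~\eqref{eq:vectors} are antisymmetric. So we may assume $w_{\lambda,\mu}=1$. With $C=S_\lambda\cap S_\mu$, we then have
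\[
S_\lambda=C\sqcup\{a,b\},\qquad S_\mu=C\sqcup\{a',b'\},\qquad a+b=a'+b',\qquad a>a'>b'>b.
\]
Put $m_1=a-a'$ and $m_2=a-b'$. Then $Q_3(\lambda)-Q_3(\mu)=\frac12(a^2+b^2-a'^2-b'^2)=m_1m_2$.

The operator $\alpha_{-m}$ moves a particle down by $m$ to a vacant site, with sign $(-1)^h$ if it passes $h$ particles. Such a move is the removal of a border strip of size $m$ and height $h$. If one move from $S_\lambda$ and one from $S_\mu$ reach the same set, the former must take an element of $\{a,b\}$ to an element of $\{a',b'\}$. As it goes down, there are exactly two possibilities:
\begin{enumerate}[(1)]
\item $a\to a'$ in $S_\lambda$ and $b'\to b$ in $S_\mu$, giving strips $\gamma_1,\gamma_1'$ of size $m_1$;
\item $a\to b'$ in $S_\lambda$ and $a'\to b$ in $S_\mu$, giving strips $\gamma_2,\gamma_2'$ of size $m_2>m_1$.
\end{enumerate}
Compared with (1), the moves in (2) pass in addition each element of $C$ between $b'$ and $a'$ twice, and the particle $b'$ once. The two total signs are therefore opposite, and Eq.~\eqref{eq:k1} becomes
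\[
m_1m_2\,\langle s_\mu,r_\lambda^{[1]}\rangle=\tfrac1{12}(-1)^{\htt(\gamma_1)+\htt(\gamma_1')}\bigl(m_1^2-m_2^2\bigr).
\]
Dividing by $m_1m_2$ gives the coefficient in Eq.~\eqref{eq:vectors}.\qed

\end{document}
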